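\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\RR}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bX}{\mathbf X}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\rk}{rk}

\title[Two spaces, three multipliers and the optimal range]{Freiman's $3k-4$ Theorem for function fields:\\ two spaces, three multipliers and the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Couvreur and Z\'emor proved that a space $S$ of dimension $k$ in a field extension, with $\dim S^2\le 3k-4$, has small codimension in a Riemann--Roch space. We show that it is enough to bound $\dim(xS+yS+zS)$ for $x,y,z\in S$, and we extend their theorem to products $ST$ of two different spaces, in the optimal range. Both statements come from one inequality. For every $r\ge3$ and in every characteristic, it gives the exact minimum of $\dim(x_1T+\dots+x_rT)$, for general $x_i\in S$, in terms of $\dim S$, $\dim T$ and the degree of $S$. We also find the corresponding minimum in every transcendence degree.
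\end{abstract}

\maketitle

\section{Introduction}

Many inverse theorems of additive combinatorics have counterparts in a field extension $F/K$. Finite sets become finite-dimensional $K$-subspaces $S,T$ of $F$, which we simply call \emph{spaces}, and the sumset becomes the span $ST$ of all products $st$. Kneser's Theorem was transferred to this setting in \cite{HLX,BSZ18}, and Vosper's Theorem in \cite{BSZ17}. Throughout the paper, $K$ is perfect and algebraically closed in $F$.

The counterpart of Freiman's $3k-4$ Theorem \cite{Fre} was conjectured by Bachoc, Couvreur and Z\'emor \cite{BCZ}. After partial results in \cite{BCZ,Wes}, it was proved by Couvreur and Z\'emor \cite{CZ}, in the following form. Suppose that $1\in S$, $F=K(S)$, $\dim S=k$, and $\dim S^2=2k-1+\gamma$ with $\gamma\le k-3$. Then $F$ is a function field in one variable of genus $g\le\gamma$, and $S$ has codimension at most $\gamma-g$ in a Riemann--Roch space. Under the same hypothesis, Tan\i\c{s}al\i{} and Wessel \cite{TW} have since studied the Riemann--Roch spaces contained in $S^2$.

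For integers, more is known. Lev and Smeliansky \cite{LS} and Stanchescu \cite{Sta} treated two different summands. Grynkiewicz \cite{Gry} found the much larger, optimal, range in which one of the summands still lies in a short progression. Bollob\'as, Leader and Tiba \cite{BLT} showed that, for doubling close to $2$, four translates already force approximate structure. We give a single sharp inequality for spaces that goes in all three directions.

For $r\ge1$, set
\[
\delta_r(S,T)=\max_{x_1,\dots,x_r\in S}\dim(x_1T+\dots+x_rT).
\]
When $K$ is finite, the maximum is taken after extending scalars to $\overline K$. We have $\delta_r(S,T)\le\dim ST$, with equality when $r\ge\dim S$. If $1\in S$ and $K(S)$ has transcendence degree $1$, let $D_S$ be the least divisor of $K(S)$ such that $S\subset\RR(D_S)$. Finally, set
\[
\theta_k(m)=\Big\lceil\min_{s\in\Z,\ s\ge1}\Big(\frac ms+\frac{(s+1)(k-2)}2\Big)\Big\rceil .
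\]

\begin{theorem}\label{thm:main}
Let $S\ni1$ and $T$ be spaces of dimensions $k\ge3$ and $m\ge1$. Let $d=\deg D_S$ if $K(S)$ has transcendence degree $1$, and $d=\infty$ otherwise. Then, for every $r\ge3$,
\[
\delta_r(S,T)\ \ge\ \min\{rm,\ m+d,\ m+\theta_k(m)\}.
\]
For all integers $k\ge3$, $d\ge k-1$, $m\ge1$ and $r\ge3$, equality holds for $S=\langle1,t,\dots,t^{k-2},t^d\rangle$ and a suitable $T\subset K(t)$.
\end{theorem}

Since $\theta_k(m)\le m+k-2$, the term $rm$ can be dropped when $r\ge k$ or $m\ge k-2$. In particular, if $\dim ST=k+m-1+\gamma$ is less than $m+\theta_k(m)$, then $\deg D_S\le k-1+\gamma$, so that $S$ has codimension at most $\gamma$ in $\RR(D_S)$. For large $m$ this allows $\gamma$ to be about $\sqrt{2(k-2)m}$. For spaces spanned by monomials it is Grynkiewicz's theorem. When $\gamma$ is smaller, we also control the genus and the second space.

\begin{theorem}\label{thm:freiman}
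Let $S$ and $T$ be spaces containing $1$, of dimensions $k,m\ge3$, with $F=K(S,T)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $T=S$ and $\delta_3(S,S)=2k-1+\gamma$ with $\gamma\le k-3$;
\item[(ii)] $T$ is not of the form $cS$ with $c\in F$, and $\dim ST=k+m-1+\gamma$ with $\gamma\le\min\{k,m\}-2$.
\end{enumerate}
Then $F=K(S)=K(T)$ is a function field in one variable, its genus $g$ is at most $\gamma$, and $S$ and $T$ have codimension at most $\gamma-g$ in $\RR(D_S)$ and $\RR(D_T)$ respectively.
\end{theorem}

Part (i) contains the theorem of \cite{CZ}, and it applies to spaces of doubling close to $4$. Indeed, let $A_0\subset[0,a)$ be a set of $O(\sqrt a)$ integers with $A_0+A_0\supset[0,a)$, and let $S$ be spanned by the $t^i$, $i\in A_0\cup[a,2a+2]$. Then $k=|A_0|+a+3$ and $\dim S^2=4a+5=(4-o(1))k$. However, counting modulo $\langle t^a,\dots,t^{4a+4}\rangle$ gives $\delta_3(S,S)\le3|A_0|+3a+5=3k-4$.

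Two multipliers would not suffice, since $\delta_2(S,S)\le2k-1$ for every $S$. Neither range for $\gamma$ can be enlarged. For (i), consider $\langle1,\dots,t^{k-2},t^N\rangle$ with $N$ large. For (ii), consider $S=\langle1,\dots,t^{k-1}\rangle$ and $T=\langle1,\dots,t^{m-2},t^N\rangle$ with $m\ge k$, for which $\gamma=k-1$.

The method also solves the extremal problem when $K(S)$ has any given transcendence degree $e$. A basis of $S$ then parametrises a variety of dimension $e$ in $\mathbb P^{k-1}$, whose degree we call the \emph{degree} of $S$. This degree is at least $k-e$, and it equals $\deg D_S$ when $e=1$. Let $\varepsilon_1,\dots,\varepsilon_e$ be the standard basis of $\Z^e$.

\begin{theorem}\label{thm:higher}
Let $S\ni1$ have dimension $k$ and degree $d$, where $K(S)$ has transcendence degree $e$ and $1\le e\le k-2$. Set
\[
B=\{0,\varepsilon_1,2\varepsilon_1,\dots,(k-e-1)\varepsilon_1\}\cup\{d\varepsilon_1,\varepsilon_2,\dots,\varepsilon_e\}.
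\]
For every space $T$ of dimension $m$ and every $r\ge e+2$,
\[
\delta_r(S,T)\ \ge\ \min\Big\{rm,\ \min_{A\subset\Z^e,\ |A|=m}|A+B|\Big\}.
\]
For all values of the parameters, equality is attained by monomial spaces.
\end{theorem}

The inner minimum is given by the recursion \eqref{eq:recursion}. Theorem~\ref{thm:higher} may be compared with the discrete Brunn--Minkowski inequality of Gardner and Gronchi \cite{GG}, which involves neither the degree nor the number of multipliers.

\section{Overview}

\subsection{The additive case}
Let $A,B\subset\Z$ with $\min B=0$ and $\max B=d$. Lev and Smeliansky reduce modulo $d$. To retain more information, let $A_j\subset\Z/d\Z$ be the set of classes containing more than $j$ elements of $A$. Then $(A+B)_j$ contains both $A_{j-1}$ and $A_j+B$. When $d$ is prime, the Cauchy--Davenport inequality applies to each layer, and summing over the layers produces the function $\theta_k$. When $d$ is composite, subgroups get in the way.

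\subsection{The function field setting}
In \cite{CZ} the role of $d$ is played by a well-chosen $x\in S$, and the main difficulty comes from the intermediate fields of $F/K(x)$. We take for $x$ the \emph{generic} element of $S$, and we define the layers by the order of vanishing along $x=0$. They lie in a field extension $E/L$ of degree $d$ with a large Galois group. The core of the paper is Proposition~\ref{prop:key}, a Cauchy--Davenport inequality in $E/L$ for which two multipliers are enough. The third multiplier is $x$.

\subsection{A geometric comment}
The field $E$ is the generic hyperplane section of the curve defined by $S$. Cutting by a hyperplane is Castelnuovo's method \cite[Ch.~III]{ACGH}. Over $\mathbb C$ it classically gives $\dim S^2\ge\min\{k+d,3k-3\}$, and Accola \cite{Acc} applied it to different linear series. Theorem~\ref{thm:main} contains Castelnuovo's genus bound. Indeed, if $T$ is the Riemann--Roch space of a canonical divisor, then $m=g$ and $\dim ST\le g+d-1$, so \eqref{eq:theta} below gives $g\le\sum_{i\ge1}\max\{0,d-1-i(k-2)\}$. Taking $S=T$ canonical on a non-hyperelliptic curve, we find that three general differentials generate all quadratic differentials, a statement usually attributed, over $\mathbb C$, to Gieseker.

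In characteristic $0$, the points of the section are in uniform position and Proposition~\ref{prop:key} is easy. In characteristic $p$ uniform position can fail \cite{Rat}: for $S=\langle1,t,t^p,t^{p^2},\dots\rangle$ the section is an affine space over $\mathbb F_p$. Most of Section~\ref{sec:key} is needed for such cases.

\subsection{Organisation of the article}
Section~\ref{sec:setup} constructs $E/L$, and Section~\ref{sec:key} proves Proposition~\ref{prop:key}. Theorems~\ref{thm:main} and~\ref{thm:freiman} are proved in Section~\ref{sec:comb}, and Theorem~\ref{thm:higher} in Section~\ref{sec:higher}. \emph{In Sections~\ref{sec:setup} to~\ref{sec:higher}, $K$ is algebraically closed.} Section~\ref{sec:perfect} removes this assumption.

\section{Setting up the proof: the generic element $x$ and the field $E$}\label{sec:setup}

\subsection{Background and notation}
Our reference for function fields is \cite{Sti}. We write $\N=\{0,1,\dots\}$ and $u^+=\max\{u,0\}$. For an integer $\Delta\ge0$, let
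\[
\Pi_k(\Delta)=\sum_{i\ge1}\big(\Delta-i(k-2)\big)^+=\max_{s\in\N}\Big(s\Delta-(k-2)\frac{s(s+1)}2\Big).
\]
The second expression shows that, for $m\ge1$,
\begin{equation}\label{eq:theta}
\theta_k(m)\le\Delta\iff m\le\Pi_k(\Delta).
\end{equation}

The dimension of a sum $W+y_1X+\dots+y_qX$ is the rank of a matrix whose entries are polynomials in the coordinates of the $y_i$. Suppose that the $y_i$ range over a space over an infinite field. Then the maximum of this dimension is attained on a dense open set, and it is unchanged by extension of scalars. Moreover, finitely many such maxima can be attained simultaneously. We refer to these facts as \emph{genericity}.

\subsection{Reduction to $T\subset K(S)$}

\begin{lemma}\label{lem:flag}
Let $h=\dim_{K(S)}K(S)T$. There are non-zero spaces $T^{(1)},\dots,T^{(h)}\subset K(S)$, with dimensions adding up to $\dim T$, such that $\delta_r(S,T)\ge\sum_i\delta_r(S,T^{(i)})$ for all $r$.
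\end{lemma}

\begin{proof}
Choose a $K(S)$-basis of $K(S)T$ inside $T$, and let $M_i$ be the $K(S)$-span of its first $i$ elements. Let $T^{(i)}$ be the image of $T\cap M_i$ in $M_i/M_{i-1}\simeq K(S)$. The image of $(\sum_lx_lT)\cap M_i$ contains $\sum_lx_lT^{(i)}$, and we conclude by genericity.
\end{proof}

\subsection{The layers of a space}\label{sec:layers}
Assume that $F=K(S)$, of any transcendence degree. Set $n=k-1$, and let $f_0=1,f_1,\dots,f_n$ be a basis of $S$. With indeterminates $a_0,\dots,a_n$, put
\[
L=K(a_0,\dots,a_n),\qquad F'=F(a_0,\dots,a_n),\qquad x=\sum_{i=0}^na_if_i\in LS.
\]
For any space $T\subset F$ we have $LT\simeq L\otimes_KT$. The element $x$ is prime in $F[a_0,\dots,a_n]$, so it defines a discrete valuation $v$ of $F'$. The residue field is $E=F(a_1,\dots,a_n)$, and the residue of $a_0$ is $-\xi$, where $\xi=\sum_{i\ge1}a_if_i$. As $\xi$ is transcendental over $K(a_1,\dots,a_n)$, the valuation is trivial on $L$ as well as on $F$. Thus $E$ is an extension of $L$.

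For a finite-dimensional $L$-subspace $Z$ of $F'$, let $Z_j\subset E$ be the $L$-space of residues of the elements $x^{-j}z$, with $z\in Z$ and $v(z)\ge j$. We call $Z_j$ the $j$-th \emph{layer} of $Z$. Then $\dim_LZ=\sum_j\dim_LZ_j$. We set $V=(LS)_0$, so that $1\in V$ and $E=L(V)$.

\subsection{The Galois action}\label{sec:galois}
Assume now that $F$ has transcendence degree $1$, and let $d=\deg D_S$. Let $\Omega$ be an algebraic closure of $L$, let $G=\operatorname{Aut}(\Omega/L)$, and let $\Gamma$ be the set of $L$-embeddings of $E$ in $\Omega$. A subset of $\Gamma$ is \emph{independent} if the restrictions of its elements to $V$ are linearly independent over $\Omega$. The next lemma is a form of the usual monodromy argument for hyperplane sections; compare \cite{Rat}.

\begin{lemma}\label{lem:galois}
The extension $E/L$ is separable of degree $d$, and $\dim_LV=n$. Any two distinct elements of $\Gamma$ are independent, and $G$ is transitive on ordered independent $n$-tuples.
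\end{lemma}

\begin{proof}
The field $E$ is a constant field extension of $F$, with constant field $K(a_1,\dots,a_n)$. In it, $\xi$ has pole divisor $D_S$ and differential $\sum a_i\,\mathrm df_i\ne0$. This proves the first assertion. Hence $v$ defines a place $Q$ of degree $d$ of $F'/L$, and
\begin{equation}\label{eq:divx}
(x)=Q-D_S.
\end{equation}
The kernel of $LS\to V$ is therefore $\RR_{F'}(D_S-Q)=Lx$, so $\dim_LV=n$. Two distinct embeddings agree at $1$ and differ on $V$, so they are independent.

Let $\sigma_1,\dots,\sigma_n$ be independent, and let $M\subset\Omega$ be the compositum of the fields $\sigma_i(F)$. The matrix $(\sigma_i(f_j))$ has rank $n$ and annihilates $(a_0,\dots,a_n)$. By Cramer's rule, the ratios $a_j/a_n$ are, up to sign, ratios of its maximal minors. Thus $M(a_n)\supset L$. It follows that $M$ has transcendence degree exactly $n$ over $K$, and that $a_n$ is transcendental over $M$. Now $F^{\otimes n}$, the tensor power over $K$, is a domain of transcendence degree $n$. So $\sigma_1\otimes\dots\otimes\sigma_n$ is injective and identifies its fraction field with $M$.

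For a second independent tuple $(\sigma_i')$, with compositum $M'$, we obtain an isomorphism $M(a_n)\to M'(a_n)$ that fixes $a_n$ and carries $\sigma_i|_F$ to $\sigma'_i|_F$. It fixes every $a_j$ by Cramer's rule. It therefore extends to an element of $G$, which carries each $\sigma_i$ to $\sigma_i'$.
\end{proof}

\section{Products with few multipliers in $E$}\label{sec:key}

We keep the setting of Section~\ref{sec:galois}. Dimensions of subspaces of $E$ are taken over $L$. This section is devoted to the following statement.

\begin{proposition}\label{prop:key}
Let $W,X$ be $L$-subspaces of $E$, and let $q\ge2$. There are $y_1,\dots,y_q\in V$ such that
\[
\dim(W+y_1X+\dots+y_qX)\ge\min\{\dim W+q\dim X,\ \dim X+n-1,\ d\}.
\]
\end{proposition}

For a given $X$, the proposition follows by iteration as soon as, for every $W$,
\begin{equation}\label{eq:onestep}
\max_{y\in V}\dim(W+yX)\ge\min\{\dim W+\dim X,\ \dim X+n-1,\ d\}.
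\end{equation}
We prove \eqref{eq:onestep} when $\Gamma$ is in general position or $X$ is small. The remaining case uses two multipliers at once.

\subsection{Subspaces as codes}
We have $\Omega\otimes_LE\simeq\Omega^\Gamma$ as algebras. A bold letter $\bX$ denotes the image of $\Omega\otimes_LX$. The orthogonal $X^\perp$ for the trace form corresponds to the dual code of $\bX$. For $A\subset\Gamma$, let $\rk_X(A)$ be the dimension of the restriction $\bX|_A$, and let $\bX_A$ be the space of words of $\bX$ supported in $A$. The function $\rk_X$ is $G$-invariant, and
\begin{equation}\label{eq:short}
\dim\bX_A=\dim X-\rk_X(\Gamma\setminus A)=|A|-\rk_{X^\perp}(A).
\end{equation}

The terms rank, basis, flat and hyperplane refer to the matroid on $\Gamma$ with rank function $\rk_V$. Thus the \emph{flats} are the zero sets of the words of $\bV$, and the \emph{hyperplanes} are the flats of rank $n-1$. By Lemma~\ref{lem:galois}, $G$ is transitive on ordered independent tuples of each length, and on complete flags of flats.

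If $y\in\bV$ has zero set $A$, then $y\bX$ vanishes on $A$, and multiplication by $y$ has kernel $\bX_A$ on $\bX$. Hence
\begin{equation}\label{eq:zero}
\dim(\mathbf W+y\bX)\ge\rk_W(A)+\dim X-\dim\bX_A.
\end{equation}
By genericity, such a lower bound is also attained by some $y\in V$.

\begin{lemma}\label{lem:rank}
For all $X$ and $A$, we have $\rk_X(A)\ge\min\{\rk_V(A),\dim X\}$.
\end{lemma}

\begin{proof}
The function $\rk_X$ takes the same value $h(j)$ on all independent sets of size $j$. It suffices to show that $h(j+1)=h(j)$ implies $h(j)=\dim X$. Let $I$ be independent of size $j+1$, and let $\sigma\notin I$. There is $J\subset I$ of size $j$ such that $J\cup\{\sigma\}$ is independent. Then $\rk_X(J\cup\{\sigma\})=\rk_X(J)$, so a word of $\bX$ that vanishes on $I$ also vanishes at $\sigma$. Hence $\rk_X(I)=\dim X$.
\end{proof}

\subsection{The case of general position}
Suppose that hyperplanes have exactly $n-1$ points. Then every set of at most $n-1$ points is an independent flat. Take such a set $A$ of size $\min\{\dim W,\,n-1,\,d-\dim X\}$. Lemma~\ref{lem:rank} gives $\rk_W(A)=\rk_{X^\perp}(A)=|A|$. So $\bX_A=0$ by \eqref{eq:short}, and \eqref{eq:zero} yields \eqref{eq:onestep}. This proves the proposition in this case.

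\emph{For the rest of the section, hyperplanes have at least $n$ points.} In particular $n\ge3$.

\subsection{Words supported on a hyperplane}

\begin{lemma}\label{lem:small}
We have $d\ge2n$. If $\dim X\le2n-3$ and $\dim X^\perp\ge n-1$, then $\dim\bX_H\le1$ for every hyperplane $H$.
\end{lemma}

\begin{proof}
A \emph{$j$-cell} is a set $\Phi\setminus\Psi$, where $\Psi\subset\Phi$ are flats of ranks $j-1$ and $j$. All $j$-cells have the same size $w_j$. Define $\ell$ and $s$ by $w_1=\dots=w_\ell=1$ and $s=w_{\ell+1}\ge2$. Then $1\le\ell\le n-2$.

\emph{Step 1: the sizes of the cells.} Let $\Theta\subset\Phi$ be flats of ranks $j-2$ and $j$. The flats of rank $j-1$ between them partition $\Phi\setminus\Theta$. Their number is therefore $1+c_j$, where $c_j=w_j/w_{j-1}$, and $c_j$ is an integer. If $j<n$, choose $\sigma\notin\Phi$. Joining $\sigma$ to these flats gives $1+c_j$ distinct flats of rank $j$ between the spans of $\Theta\cup\{\sigma\}$ and $\Phi\cup\{\sigma\}$. Hence $c_{j+1}\ge c_j$.

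Next, take a basis of a flat of rank $\ell+2$, and consider the $\ell+2$ flats spanned by all but one of its elements. Each has $\ell+s$ points. Any two meet in a flat of rank $\ell$, which consists of $\ell$ basis elements. So each has $s-1$ \emph{private} points, which belong neither to the basis nor to the other flats. Consequently $\ell+s+w_{\ell+2}\ge(\ell+2)s$. This gives $c_{\ell+2}\ge\ell+1-\ell/s\ge1+\ell/2$. We conclude that
\begin{equation}\label{eq:cj}
2(c_j-1)\ge\max\{\ell,2\}\quad\text{and}\quad w_j\ge\ell+2\qquad(\ell+2\le j\le n).
\end{equation}
In particular, $d=\sum_jw_j\ge(\ell+2)(n-\ell)=2n+\ell(n-\ell-2)\ge2n$.

\emph{Step 2: removing hyperplanes.} Suppose that $\dim\bX_H\ge2$ for one hyperplane $H$, and hence for all. The stabiliser of $H$ in $G$ is $2$-transitive on $H$, so the restriction of $\bX_H$ to any two points of $H$ has dimension $2$. Therefore
\begin{equation}\label{eq:remove}
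\rk_X(A)\ge\rk_X(A\setminus H)+2\qquad\text{whenever }|A\cap H|\ge2.
\end{equation}

If $n=\ell+2$, then \eqref{eq:short} and Lemma~\ref{lem:rank} give $2\le|H|-(n-1)=s-1$. Step~1 then provides $n$ hyperplanes with at least two private points each. By \eqref{eq:remove} we get $\dim X\ge2n$, a contradiction.

Let $n\ge\ell+3$. Removing a hyperplane from $\Gamma$ leaves an $n$-cell. Consider a $j$-cell $\Phi\setminus\Psi$ with $j\ge\ell+2$, and fix a flat $\Theta\subset\Psi$ of rank $j-2$. The cell is the disjoint union of the $c_j$ cells $\Psi'\setminus\Theta$, where $\Psi'\ne\Psi$ ranges over the flats strictly between $\Theta$ and $\Phi$. Each of these cells has at least two points, and each $\Psi'$ is the intersection of $\Phi$ with a hyperplane. So $c_j-1$ applications of \eqref{eq:remove} take us from a $j$-cell to a $(j-1)$-cell. The final $(\ell+1)$-cell lies in a hyperplane, which allows one more application. By \eqref{eq:cj},
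\[
\dim X\ge4+2\sum_{j=\ell+2}^n(c_j-1)\ge4+(n-\ell-1)\max\{\ell,2\}.
\]
The right-hand side is $2n$ if $\ell=1$, and $2n-2+(\ell-2)(n-\ell-3)$ if $\ell\ge2$. Both contradict $\dim X\le2n-3$.
\end{proof}

\subsection{Two multipliers}
Define $\partial X=\max_{y,z\in V}\dim(yX+zX)-\dim X$. We reduce the study of $\partial$ to small spaces by Hamidoune's method of atoms \cite{Ham}, which was adapted to field extensions in \cite{BSZ17}.

\begin{lemma}\label{lem:two}
For every $X$, we have $\partial X\ge\min\{n-1,\ \dim X,\ d-\dim X\}$.
\end{lemma}

\begin{proof}
Clearly $\partial(uX)=\partial X$ for $u\in E^\times$. Choosing $(y,z)$ general for the four spaces involved, we get
\begin{equation}\label{eq:submod}
\partial(X\cap Y)+\partial(X+Y)\le\partial X+\partial Y.
\end{equation}
Moreover $(yX+zX)^\perp=(yz)^{-1}(yX^\perp\cap zX^\perp)$ for non-zero $y,z$. Taking dimensions gives $\partial X^\perp=\partial X$.

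Suppose that the lemma fails. Choose a counterexample $X$ with $b=\partial X$ minimal and, subject to this, with $\rho=\dim X$ minimal. Then
\begin{equation}\label{eq:bad}
b<\min\{n-1,\rho\},
\end{equation}
and $\rho\le d/2$ by duality. Also $b\ge1$, since otherwise $X$ would be stable under multiplication by $L(V)=E$. By the choice of $X$, any $Y$ whose dimension and codimension both exceed $b$ satisfies $\partial Y\ge b$, and strictly so if $\dim Y<\rho$.

Take non-zero $y,z\in V$ with $\dim(yX+zX)=\rho+b$. Then $yX\cap zX$ has dimension $\rho-b$, and $yX+zX$ has codimension at least $\rho-b$. If $\rho>2b$, we get $\partial(yX\cap zX)>b$ and $\partial(yX+zX)\ge b$, against \eqref{eq:submod}. Hence $\rho\le2b\le2n-4$. As $\dim X^\perp\ge d/2\ge n$, Lemma~\ref{lem:small} applies to $X$.

Now let $y\in\bV$ be a word whose zero set is a hyperplane $H$. By Lemma~\ref{lem:rank} and \eqref{eq:bad}, we have $\rk_X(H)>b$. So \eqref{eq:zero} with $W=X$ rules out $\bX_H=0$. Thus $\bX_H=\Omega u$ for some $u\ne0$, and we write $\bX=\bX'\oplus\Omega u$. Let $z\in\bV$ be a word without zeros. Since $yu=0$, for every $\lambda\in\Omega^\times$ we have
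\[
(y+\lambda)\bX'+\Omega u+z\bX=(y+\lambda)\bX+z\bX .
\]
The left-hand side thus has dimension at most $\rho+b$ for $\lambda\ne0$, and by semicontinuity also for $\lambda=0$. The space $y\bX'$ has dimension $\rho-1$ and vanishes on $H$. Restricting to $H$ and dividing by $z$, we obtain
\[
\dim\,(\bX+\Omega\,u/z)|_H\le b+1.
\]
It follows that $\rk_X(H)=b+1$, and that $(u/z)|_H\in\bX|_H$ for every such $z$.

The coordinates $z\mapsto z_\sigma$ are pairwise non-proportional linear forms on $\bV$, so their reciprocals are linearly independent functions. In other words, the vectors $1/z$ span $\Omega^\Gamma$. Hence $\bX|_H$ contains a word of weight $1$. The stabiliser of $H$ is transitive on $H$, so $\bX|_H=\Omega^H$. Thus $b+1=|H|\ge n$, which contradicts \eqref{eq:bad}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:key}]
If $\dim X\ge n-1$, Lemma~\ref{lem:two} gives the result. Suppose that $\dim X<n-1$, and let $H$ be a hyperplane. Lemma~\ref{lem:small} applies to $V$ and gives $\rk_V(\Gamma\setminus H)\ge n-1$. By Lemma~\ref{lem:rank} and \eqref{eq:short}, we get $\bX_H=0$. Since $\rk_W(H)\ge\min\{n-1,\dim W\}$, inequality \eqref{eq:zero} yields \eqref{eq:onestep}.
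\end{proof}

\section{From Proposition~\ref{prop:key} to Theorems~\ref{thm:main} and~\ref{thm:freiman}: counting by layers}\label{sec:comb}

\subsection{Adding up the layers}
The next lemma holds in the setting of Section~\ref{sec:layers}, in any transcendence degree. The space $W$ is only needed in Section~\ref{sec:higher}.

\begin{lemma}\label{lem:lift}
Let $r\ge3$, and let $\mu:\N\to\N$ be a function. Suppose that for all finite-dimensional $L$-subspaces $W',X$ of $E$,
\[
\max_{y_1,\dots,y_{r-1}\in V}\dim\Big(W'+\sum_iy_iX\Big)\ge\min\{\dim W'+(r-1)\dim X,\ \mu(\dim X)\}.
\]
Let $W,T\subset F$ be spaces, let $m=\dim T$, and let $N$ be the maximum of $\dim(W+x_1T+\dots+x_rT)$ over $x_i\in S$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $N\ge rm+\min\{\dim W,k-1\}$;
\item[(b)] there are integers $s\ge1$, $f\ge0$ and $\rho_1,\dots,\rho_s\ge1$ with $f+\sum_i\rho_i=m$ such that, setting $\rho_0=0$,
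\[
N\ge m+(r-2)f+\sum_{i=1}^s\big(\mu(\rho_i)-\rho_{i-1}\big)^+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=LW+xLT$ and $\tau_j=\dim(LT)_j$. Choose $y_1,\dots,y_{r-1}\in V$ that attain the maximum for all the pairs $(W',X)=(Z_j,(LT)_j)$, and lift them to $\tilde y_i\in LS$. Set $Y=Z+\sum_i\tilde y_iLT$. By genericity $N\ge\dim_LY=\sum_j\dim Y_j$, and we have
\[
Y_j\supset Z_j+\sum_iy_i(LT)_j,\qquad Z_j\supset(LT)_{j-1}.
\]
Call $j$ \emph{free} if $\dim Y_j\ge\dim Z_j+(r-1)\tau_j$. If $j$ is not free, then $\tau_j\ge1$ and $\dim Y_j\ge\mu(\tau_j)$.

Suppose that all indices are free, so that $N\ge\dim Z+(r-1)m$. Let $w=\min\{\dim W,k-1\}$. On a variety with function field $F$, choose $w$ points at which the elements of $S$, $T$ and $W$ are regular, and which impose independent conditions on $W$. Some non-zero $x_1\in S$ vanishes at these points, and then so does $x_1T$. Since $x$ is generic, $\dim Z\ge\dim(W+x_1T)\ge w+m$. This gives (a).

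Otherwise, let $j_1<\dots<j_s$ be the indices that are not free. Let $\rho_i=\tau_{j_i}$, and let $f$ be the sum of the $\tau_j$ over the free indices. Then
\[
N-m\ge\sum_j(\dim Y_j-\tau_{j-1})\ge(r-1)f+\sum_{i=1}^s\big(\mu(\rho_i)-\tau_{j_i-1}\big)^+.
\]
The indices $j_i-1$ are distinct, and each is either free or equal to $j_{i-1}$. So replacing every $\tau_{j_i-1}$ by $\rho_{i-1}$ increases the last sum by at most $f$. This gives (b).
\end{proof}

\subsection{The lower bound in Theorem~\ref{thm:main}}\label{sec:lower}
Set $\kappa=k-2$ and
\[
\varphi(u)=\min\Big\{(r-1)u,\ d,\ \min_{s\ge1}\Big(\frac us+\frac{(s+1)\kappa}2\Big)\Big\}.
\]
We must show that $\delta_r(S,T)\ge m+\varphi(m)$. The ratio $\varphi(u)/u$ is non-increasing, so $\varphi$ is subadditive. By Lemma~\ref{lem:flag}, we may therefore assume that $F=K(S)$.

\subsubsection{Transcendence degree $1$}
By Proposition~\ref{prop:key}, Lemma~\ref{lem:lift} applies with $\mu(\rho)=\min\{d,\rho+\kappa\}$. Case (a) gives $N\ge rm$. We claim that case (b) gives
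\begin{equation}\label{eq:caseb}
N\ge m+\min\{d,\theta_k(m)\}.
\end{equation}
Let $\Delta=N-m$. Keeping only the first $i$ terms of the sum in (b), we get
\[
\Delta\ge f+\mu(\rho_i)+\sum_{l=1}^{i-1}\big(\mu(\rho_l)-\rho_l\big)\qquad(1\le i\le s).
\]
If $\mu(\rho_i)=d$ for some $i$, then the least such $i$ gives $\Delta\ge d$. Otherwise $f+\rho_i\le\Delta-i\kappa$ for all $i$. Summing over $i$ gives $m\le\Pi_k(\Delta)$, that is, $\Delta\ge\theta_k(m)$. This proves \eqref{eq:caseb}. Taking $W=0$, we obtain the required bound.

\subsubsection{Restriction to a curve}\label{sec:curve}
Suppose that $F$ has transcendence degree at least $2$. After multiplying $T$ by a common denominator, we may assume that $T\subset K[S]$. For large $h$, the space $S^h$ contains $S$, $T$ and $ST$. Choose finitely many closed points of $\operatorname{Spec}K[S]$ at which evaluation is injective on $S^h$. Any finite set of closed points of an irreducible variety lies on an irreducible curve; see for instance \cite[Cor.~1.9]{CP}.

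Restriction to such a curve is a ring homomorphism that is injective on $S^h$. The images $\bar S$ and $\bar T$ therefore have the same dimensions and the same $\delta_r$ as $S$ and $T$. Since $S$ contains $1$ and two algebraically independent elements,
\[
\binom{h+2}2\le\dim S^h=\dim\bar S^h\le h\deg D_{\bar S}+1.
\]
So $\deg D_{\bar S}$ is as large as we wish, and the previous case gives the bound with $d=\infty$.

\subsection{Equality in Theorem~\ref{thm:main}}\label{sec:sharp}
Let $B=\{0,1,\dots,\kappa,d\}$. Write each $a\in\N$ as $i+dj$ with $0\le i<d$, and give it the weight $i+\kappa j$. Order $\N$ by increasing weight, breaking ties by increasing $j$. Let $I_m$ consist of the first $m$ elements. Let $a^*$ be the last of them, and $c$ its weight.

Adding $d$ preserves the order. So the initial segment $J$ that ends at $a^*+d$ is the disjoint union of $I_m+d$ and $[0,\min\{d-1,c+\kappa\}]$. Since $I_m\supset[0,\min\{d-1,c\}]$, we have $J\subset I_m+B$. Conversely, $a+b$ precedes $a+d$ for all $a\in\N$ and $0\le b\le\kappa$. Hence $I_m+B=J$, and
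\[
|I_m+B|=m+\min\{d,c+\kappa+1\}.
\]
Let $\theta=\theta_k(m)$. If $\theta<d$, then there are $\Pi_k(\theta)\ge m$ integers of weight less than $\theta-\kappa$, so $c+\kappa+1\le\theta$. Thus $|I_m+B|\le m+\min\{d,\theta\}$ in all cases. The monomial spaces $S,T\subset K(t)$ with exponent sets $B$ and $I_m$ satisfy $\deg D_S=d$ and $\delta_r(S,T)\le\min\{rm,|I_m+B|\}$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:freiman}}
Theorem~\ref{thm:main} gives $\dim ST'\ge\dim T'+k-1$ for every non-zero space $T'$. In case (ii) we have $\gamma\le k-2$, so $h=1$ in Lemma~\ref{lem:flag}. As $1\in T$, this means that $T\subset K(S)$. By symmetry, $F=K(S)=K(T)$. In case (i) this is part of the hypothesis.

It is now enough to prove that $F$ has transcendence degree $1$ and that
\begin{equation}\label{eq:degrees}
\deg D_S\le k-1+\gamma,\qquad\deg D_T\le m-1+\gamma.
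\end{equation}
Indeed, one then concludes as in \cite{CZ}. We have $\deg D_S\le2k-3$, so $\dim\RR(D_S)>1+\frac12\deg D_S$. Clifford's Theorem \cite[Thm.~1.6.13]{Sti} forces $\deg D_S>2g-2$. Hence $k\le\dim\RR(D_S)=\deg D_S+1-g\le k+\gamma-g$. The same argument applies to $T$.

We have $\Pi_k(k-1+\gamma)=\gamma+1$ if $\gamma\le k-3$, and $\Pi_k(k-1+\gamma)=k$ if $\gamma=k-2$. This number is less than $m$ unless $k=m=\gamma+2$. Outside that case, \eqref{eq:theta} gives $k-1+\gamma<\theta_k(m)$. Theorem~\ref{thm:main}, with $r=3$ in case (i) and $r=k$ in case (ii), then shows that the transcendence degree is $1$ and gives the first inequality of \eqref{eq:degrees}. The second follows by symmetry.

There remains case (ii) with $k=m$ and $\dim ST=3k-3$. Suppose first that the transcendence degree is $1$. We may assume that $d=\deg D_S\ge\deg D_T$. Suppose for a contradiction that $d>2k-3$, and let $X=(LT)_0$. The residue map sends $LST$ onto $VX$, and its kernel contains $xLT$. So $\dim VX\le2k-3$, and Proposition~\ref{prop:key} forces $\dim X<k$. Thus some non-zero $u\in LT$ vanishes at $Q$. Since $\deg Q\ge\deg D_T$, we must have $(u)=Q-D_T$.

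By \eqref{eq:divx}, $u/x$ spans $\RR_{F'}(D_T-D_S)=L\,\RR_F(D_T-D_S)$. Hence there is $c\in F^\times$ with $cx=\sum_ia_i\,cf_i\in LT$. The $a_i$ are linearly independent over $K$, so $cf_i\in T$ for every $i$. Thus $T=cS$, which is excluded.

If the transcendence degree is larger, restrict to a curve as in Section~\ref{sec:curve}, with $\deg D_{\bar S}>2k-3$. What we have just proved, applied to $\bar S$ and a multiple of $\bar T$ containing $1$, shows that $\bar T=\bar c\,\bar S$ for some $\bar c$. As $1\in\bar S$, the element $\bar c$ is the image of some $c\in T$. Restriction is injective on $ST$, which contains $cS$ and $T$. So $T=cS$, which is again excluded. \qed

\section{Higher transcendence degree}\label{sec:higher}

Fix $\kappa\ge1$ and $d>\kappa$. Let $B_e$ be the set $B$ of Theorem~\ref{thm:higher} for $k=\kappa+e+1$, and let $\mu_e(m)$ be the minimum of $|A+B_e|$ over the sets $A\subset\Z^e$ of size $m$. The function $\mu_e$ is subadditive, and $\mu_e(1)=k$. It is strictly increasing, because deleting the lexicographically largest point of $A$ deletes a sum. Adding to $A$ a point $a+\varepsilon_1$ with $a\in A$ creates at most $e+1$ new sums, so
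\begin{equation}\label{eq:lip}
\mu_e(m+1)\le\mu_e(m)+e+1\qquad(m\ge1).
\end{equation}
It follows that $\min\{rm,\mu_e(m)\}$ is subadditive in $m$ when $r\ge e+2$. By Lemma~\ref{lem:flag}, the inequality of Theorem~\ref{thm:higher} therefore follows from part (1) below, with $W=0$. Equality holds for the monomial spaces of $B_e$ and of an optimal set $A$. The first of these has degree $d$, since it defines a cone over a curve of degree $d$.

\begin{proposition}
The following hold for every $e\ge1$.
\begin{enumerate}
\item Let $F=K(S)$ have transcendence degree $e$, where $S\ni1$ has dimension $\kappa+e+1$ and degree $d$. For $r\ge e+2$, and $W,T,m,N$ as in Lemma~\ref{lem:lift}, we have $N\ge\min\{\dim W+rm,\mu_e(m)\}$.
\item There is an enumeration of $\N^e$ whose initial segments $I^e_m$ satisfy $I^e_m+B_e=I^e_{\mu_e(m)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $e$, over all algebraically closed fields at once. By \eqref{eq:lip} we have $\mu_e(m)\le rm+k-1$, so case (a) of Lemma~\ref{lem:lift} always gives (1). For $e=1$, Sections~\ref{sec:lower} and~\ref{sec:sharp} show that
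\[
\mu_1(m)=m+\min\{d,\theta_{\kappa+2}(m)\}.
\]
Then (1) follows from \eqref{eq:caseb}, and (2) from Section~\ref{sec:sharp}. Let now $e\ge2$, and write $\mu=\mu_{e-1}$.

\emph{Proof of (1).} The field $E$ is the function field of the generic hyperplane section of the variety defined by $S$. By Bertini's Theorem \cite[Thm.~6.3]{Jou}, this section is geometrically integral. It therefore spans the hyperplane and has degree $d$. So $\overline L\otimes_LE$ is a field of transcendence degree $e-1$ over $\overline L$, generated by the space $\overline L\otimes_LV$, which has dimension $k-1$ and degree $d$. By induction and genericity, the hypothesis of Lemma~\ref{lem:lift} holds for $\mu$.

In case (b) of that lemma, let $A=\bigcup_{i=1}^sI^{e-1}_{\rho_i}\times\{i\}$. By (2) for $e-1$,
\[
|A+B_e|=m-f+\sum_{i=1}^s\big(\mu(\rho_i)-\rho_{i-1}\big)^+.
\]
Hence $N\ge\mu_e(m-f)+(r-1)f\ge\mu_e(m)$, by \eqref{eq:lip}.

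\emph{Proof of (2).} Identify $\N^{e-1}$ with $\{1,2,\dots\}$ through its enumeration. Give $(p,j)\in\N^{e-1}\times\N$ the weight $\mu^j(p)$, where $\mu^j$ is the $j$-th iterate of $\mu$. Order the pairs by weight, breaking ties by $j$. Let $(p^*,j^*)$ be the last element of $I^e_m$, and $c$ its weight.

Adding $\varepsilon_e$ preserves the order. So the initial segment $J$ that ends at $(p^*,j^*+1)$ is the disjoint union of $I^e_m+\varepsilon_e$ and $[1,\mu(c)]\times\{0\}$. Since $I^e_m\supset[1,c]\times\{0\}$, we have $J\subset I^e_m+B_e$. Conversely, $(p,j)+B_{e-1}$ is contained in $[1,\mu(p)]\times\{j\}$, whose elements all precede $(p,j+1)$. Thus $I^e_m+B_e=J$. It remains to show that
\begin{equation}\label{eq:recursion}
\mu_e(m)=m+\mu_{e-1}(c),
\end{equation}
where, as above, $c$ is the $m$-th smallest of the numbers $\mu_{e-1}^j(p)$, $p\ge1$, $j\ge0$, counted with repetitions.

We use a generic hyperplane, in the spirit of Green's proof of Macaulay's Theorem \cite{Gre}. Let $|A|=m$, and let $S,T$ be the monomial spaces over $K=\mathbb C$ with exponent sets $B_e$ and $A$. As in the proof of (1), with $r$ large, we have $\dim VX\ge\mu(\dim X)$ for every finite-dimensional $L$-subspace $X$ of $E$. The derivation $\partial/\partial a_i$ of $F'$ over $F$ preserves $LT$ and the valuation ring of $v$. It maps $x^ju$ to $x^{j-1}(jf_iu+x\,\partial u/\partial a_i)$. Hence $V(LT)_j\subset(LT)_{j-1}$ for $j\ge1$.

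With $\tau_j=\dim(LT)_j$, we get $\mu(\tau_j)\le\tau_{j-1}$, and so $\mu^j(\tau_j)\le\tau_0$. The $m$ pairs $(p,j)$ with $1\le p\le\tau_j$ thus have weight at most $\tau_0$, which shows that $c\le\tau_0$. Finally, the residue map sends $LST$ onto $V(LT)_0$ and kills $xLT$. Therefore
\[
|A+B_e|=\dim ST\ge m+\mu(\tau_0)\ge m+\mu(c).\qedhere
\]
\end{proof}

\section{Passing to a perfect base field}\label{sec:perfect}

Let $K$ be perfect and algebraically closed in $F$. Then $\overline K\otimes_KF$ is a field, and we may apply the previous sections to the spaces $\overline K\otimes S$ and $\overline K\otimes T$ in it. This extension of scalars preserves the dimensions of $S$, $T$ and $ST$, the transcendence degree, and the degree of $S$. It preserves $\delta_r(S,T)$, by genericity if $K$ is infinite and by definition if $K$ is finite.

The inclusion $T\subset K(S)$ can be tested after the extension. So can the existence of $c$ with $T=cS$, because $\{c\in T: cS\subset T\}$ is defined by linear equations over $K$. In transcendence degree $1$, the divisor $D_{\overline K\otimes S}$ is the conorm of $D_S$, as one sees on a basis of $S$. The genus, the degree of $D_S$ and the dimension of $\RR(D_S)$ are then unchanged \cite[Thm.~3.6.3]{Sti}, and likewise for $T$. Since the extremal examples are defined over every field, Theorems~\ref{thm:main}, \ref{thm:freiman} and~\ref{thm:higher} hold over $K$.

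\end{document}
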